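\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\PP}{\mathbb{P}}

\title[Laufer's formula and Durfee's inequality]{Laufer's formula and Durfee's inequality for arbitrary normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a normal complex surface singularity, all the coefficients of the Poincar\'e series of multiplier modules of an ideal can be read from a resolution graph except the constant term, the geometric genus $p_g$. We give a sharp bound for this term, assuming neither that the singularity is Gorenstein nor that it is smoothable. Generic polar curves define a number $\mu_P$ which, for hypersurfaces, is the Milnor number. We prove that $12p_g+K^2+\chi(E)-1\le\mu_P$, and that equality characterizes hypersurfaces. We deduce that $6p_g<\mu_P$ in every embedding dimension. We also bound the colengths of multiplier modules on normal isolated singularities of any dimension.
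\end{abstract}

\maketitle

\section{Introduction}

The multiplier ideals of an ideal of finite colength form a decreasing chain, and the dimensions of its successive quotients can be gathered in a Poincar\'e series. Galindo and Monserrat \cite{gm} introduced this series and, using the work of J\"arvilehto \cite{ja}, computed it for simple complete ideals on a smooth surface. It was later computed for arbitrary ideals of finite colength on rational surface singularities \cite{aadg}, and its rationality is known in higher dimension \cite{an,pa}. On an arbitrary normal surface one works with submodules of the canonical module, and the chain acquires a step at the exponent zero. The length of that step is the geometric genus $p_g$. It is the only coefficient that the resolution graph does not determine.

For a hypersurface singularity, two statements control $p_g$ by means of the Milnor number $\mu$. One is Laufer's formula $\mu=12p_g+K^2+\chi(E)-1$ \cite{lau}, which also holds for smoothings of Gorenstein singularities \cite{wa,st}. The other is the inequality $6p_g\le\mu$, which Durfee \cite{du} conjectured for all complete intersections. Very recently it has been proved for hypersurfaces. We refer to Liu, Yau and Zhang \cite{lyz} for a sharp version in higher dimension, and for an account of their earlier work on surfaces and of work by J.~Liu, Tang and Du. For complete intersections of higher codimension, Kerner and N\'emethi \cite{kn1,kn2} showed that the inequality is false and proposed smaller constants; see also \cite{en}. A general normal surface singularity has no smoothing, and then neither statement has a meaning.

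In this paper we extend both statements to all normal surface singularities. We replace $\mu$ by a number $\mu_P$ computed from generic polar curves, which equals $\mu$ for hypersurfaces by Teissier's formulas \cite{te}. Our main result (Theorem \ref{UNO}) says that Laufer's formula then becomes an inequality, that equality holds exactly for hypersurfaces, and that Durfee's original constant $6$ is valid in every embedding dimension. In particular, a hypersurface has the largest geometric genus among the singularities with its resolution graph and its hyperplane and polar data, and only hypersurfaces attain that value (Proposition \ref{CINCO}).

The difference between the two sides of Laufer's formula turns out to be a limit of lengths in positive characteristic (Theorem \ref{DOS}). To see this we combine two known devices. These are the computation of the arithmetic genus through a generic projection to $\PP^3$, as in the classical proof of Noether's formula \cite{pi}, and the filtration of a Frobenius pull-back, which Pink and R\"ossler \cite{pr} use to prove a Riemann--Roch theorem. Frobenius also enters the proofs for hypersurfaces given and described in \cite{lyz}. We claim nothing new about hypersurfaces.

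In higher dimension our result (Theorem \ref{CUATRO}) is weaker. It applies to every normal isolated singularity, but it has the constant $n!$ where hypersurfaces have $(n+1)!$. We also note that $\mu_P$ is not the Milnor number for complete intersections of higher codimension, so the conjecture of \cite{kn2} is not settled here.

Section \ref{results} contains the notation and the statements, and Section \ref{proofs} the proofs.

\section{Results}\label{results}

Let $o$ be a singular point of a normal complex surface $X$, with maximal ideal $\fm$. By Artin's algebraization theorem \cite{ar}, we may assume that $X$ is projective and smooth away from $o$. We call $(X,o)$ a \emph{hypersurface} if its embedding dimension is three.

Fix a resolution $\pi:Y\to X$ with the following properties: the reduced exceptional curve $E=\sum E_j$ has simple normal crossings, $\fm\cO_Y=\cO_Y(-Z)$ is invertible, and $\cQ=\pi^*\Omega^1_X/\mathrm{torsion}$ is locally free. Thus $Y$ dominates the blow-up of $o$ and the Nash modification. Let $K$ and $J$ be the rational cycles supported on $E$ such that
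\[
K\cdot E_j=K_Y\cdot E_j,\qquad J\cdot E_j=-c_1(\cQ)\cdot E_j\qquad\text{for all }j.
\]
Pull-backs and intersection numbers of Weil divisors on $X$ are taken in Mumford's sense. We write $\chi$ for the Euler characteristic of a space or of a coherent sheaf.

Let $\fa$ be an $\fm$-primary ideal, and suppose that $\fa\cO_Y=\cO_Y(-B)$. Its multiplier modules are $\cJ(\fa^c)=\pi_*\omega_Y(-\lfloor cB\rfloor)\subseteq\omega_X$, for $c\ge0$. The colength of $\cJ(\fa^0)$ is $p_g=\dim R^1\pi_*\cO_Y$.

\begin{de}
The \emph{Poincar\'e series of multiplier modules} of $\fa$ is
\[
P_\fa(t)=p_g+\sum_{c>0}\dim\frac{\cJ(\fa^{c-\epsilon})}{\cJ(\fa^c)}\,t^c,\qquad 0<\epsilon\ll1 .
\]
\end{de}

At a smooth point this would be the series of \cite{gm}. Local vanishing and Riemann--Roch give
\begin{equation}\label{rr}
\dim\cJ(\fa^0)/\cJ(\fa^c)=\tfrac12\lfloor cB\rfloor\cdot(K-\lfloor cB\rfloor).
\end{equation}
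So $P_\fa(t)-p_g$ depends only on the weighted dual graph and on $B$.

We now attach three numbers to $(X,o)$:
\[
e=-Z^2,\qquad m=-J\cdot Z,\qquad \gamma=-J^2 .
\]
The first is the multiplicity. To interpret the others, let $\Gamma$ be a generic polar curve, that is, the ramification divisor of a generic projection $(X,o)\to(\mathbb{C}^2,0)$. Its strict transform is the zero locus of a section of $\det\cQ$, so the exceptional part of $\pi^*\Gamma$ is $J$. The strict transforms of two such curves are disjoint near $E$. Hence $m$ is the multiplicity of a generic polar curve, and $\gamma$ is the intersection number of two of them at $o$.

\begin{de}
The \emph{Laufer number} and the \emph{polar Milnor number} of $(X,o)$ are
\[
\mu_L=12p_g+K^2+\chi(E)-1,\qquad \mu_P=\gamma-m+e-1 .
\]
\end{de}

Both are rational numbers independent of $\pi$. For a hypersurface, let $\mu'$ be the Milnor number of a generic plane section. Then $\gamma=\mu+\mu'$ and $m=\mu'+e-1$ by \cite{te}, so $\mu_P=\mu$.

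Denote by $E_0$ the reduced exceptional curve of the minimal resolution. The main result of the paper is the following.

\begin{theo}\label{UNO}
Let $(X,o)$ be any normal complex surface singularity.
\begin{itemize}
\item[(a)] One has $\mu_L\le\mu_P$, with equality if and only if $(X,o)$ is a hypersurface.
\item[(b)] One has $12p_g\le 2\mu_P-e+2+E_0^2$. In particular, $6p_g<\mu_P$.
\end{itemize}
\end{theo}

The constant $6$ cannot be improved in any embedding dimension. Indeed, for the cone over a smooth complete intersection curve of $r$ equations of degrees $2,\dots,2,d$, both $6p_g$ and $\mu_P$ are asymptotic to $2^{r-1}d^3$ as $d\to\infty$.

Theorem \ref{UNO} rests on two results, the first of which needs a construction. Embed $X$ in a projective space, with hyperplane class $H$, and set $D=K_X+4H$. A general linear projection $\varphi:X\to\PP^3$ has these properties:
\begin{itemize}
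\item[(P1)] it is finite and birational onto a surface of degree $d=H^2$, and $o$ is the only point over $\varphi(o)$;
\item[(P2)] its ramification scheme on $X\setminus\{o\}$ consists of finitely many reduced points, called pinch points (see Lemma \ref{porteous});
\item[(P3)] if $(X,o)$ is a hypersurface, it is a closed immersion near $o$.
\end{itemize}
Spread out $X$, $\pi$ and $\varphi$ over a finitely generated subring of $\mathbb{C}$. For every large prime $p$ we obtain a fibre over $k=\overline{\mathbb{F}}_p$, which we denote by the same letters. We may assume that it is normal and satisfies (P1)--(P3). We may also assume that the embedding dimension at $o$, the Hilbert polynomial, the dual graph and the intersection numbers above are unchanged.

Let $F$ denote the absolute Frobenius, and let $X^\sharp\to\PP^3$ be the base change of $\varphi$ by $F:\PP^3\to\PP^3$. The scheme $X^\sharp$ is finite and flat over $X$, so it has no embedded points. The morphism $\iota=(F,\varphi):X\to X^\sharp$ is a finite homeomorphism, which we use to identify the two spaces.

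Let $U$ be the complement in $X$ of $o$ and the pinch points. \'Etale locally on $U$, the map $\varphi$ is the inclusion of a smooth surface $f=0$, and $X^\sharp$ is given by $f^p=0$. The conormal bundle of $\varphi|_U$ is $\cO_U(-D)$. Let $\cI_i\subseteq\cO_{X^\sharp}$ be the ideal of functions whose restriction to $U$ lies in the $i$-th power of the nilradical. Then $\cI_p=0$, and for $0\le i<p$ there is an inclusion
\[
\cG_i:=\cI_i/\cI_{i+1}\subseteq\cO_X(-iD),
\]
which is an equality on $U$. Set
\[
\kappa_p=\sum_{i=0}^{p-1}\dim_k\bigl(\cO_X(-iD)/\cG_i\bigr)_o .
\]

\begin{theo}\label{DOS}
One has $12\kappa_p=(\mu_P-\mu_L)\,p^3+O(p^2)$.
\end{theo}

\begin{theo}\label{TRES}
One has $K^2+\chi(E)\ge m-\gamma-E_0^2$.
\end{theo}

The next statement follows at once from Theorem \ref{UNO}(a) and (\ref{rr}).

\begin{prop}\label{CINCO}
Let $(X,o)$ and $(X',o')$ be normal surface singularities having resolutions as above with the same weighted dual graph and the same cycles $Z$ and $J$. If $(X,o)$ is a hypersurface, then $p_g(X')\le p_g(X)$, with equality if and only if $(X',o')$ is a hypersurface. Consequently, two ideals on $X$ and $X'$ with the same cycle $B$ have the same Poincar\'e series if and only if $(X',o')$ is a hypersurface.
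\end{prop}

\noindent{\it Remark.} By a theorem of Neumann and Pichon \cite{np}, the resolution graph decorated by generic hyperplane sections and polar curves is determined by the outer Lipschitz geometry. So the proposition compares the singularities within one outer Lipschitz class.

\smallskip
\noindent{\it Example.} Let $L$ be a very ample line bundle of degree $b\ge2$ on a smooth curve $C$ of genus $g$, and take the cone with ring $\bigoplus_i H^0(C,L^i)$. Here $Z=E$, $E^2=-b$, $K=-(a+1)E$ and $J=(a+2)E$, where $a=(2g-2)/b$. Theorem \ref{UNO}(a) says that
\[
\sum_{i\ge0}h^1(C,L^i)\le\frac{(2g-2+b)(2g-2+2b)}{6b},
\]
with equality exactly when $|L|$ embeds $C$ as a plane curve.

\smallskip
Finally, let $(X,o)$ be a normal isolated singularity of any dimension $n\ge2$. Define $\cJ(\fa^c)$ as before, and let $p_g$ be the colength of $\cJ(\fa^0)$ in $\omega=\omega_X$. Let $\cN$ be the image of $\Omega^n_X$ in $\omega$. Taking products inside the algebra of rational pluricanonical forms, put
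\[
v(c)=\limsup_{l\to\infty}\frac{n!}{l^n}\dim\frac{\omega^l}{\fa^{\lceil cl\rceil}\cN^l}.
\]
If $\omega$ is invertible, then $\cN=\mathfrak{n}\omega$ for an ideal $\mathfrak{n}$, which is the Jacobian ideal when $X$ is a complete intersection. In that case $v(c)=\sum_j\binom nj c^j e(\fa^{[j]},\mathfrak{n}^{[n-j]})$, in terms of mixed multiplicities.

\begin{theo}\label{CUATRO}
For every $c\ge0$ one has $n!\dim\omega/\cJ(\fa^c)\le v(c)$. In particular, $n!\,p_g\le e(\mathfrak{n})$ for every Gorenstein isolated singularity of dimension $n\ge 2$.
\end{theo}

\section{Proofs}\label{proofs}

Constants implied by the symbol $O$ depend only on the data in characteristic zero.

\subsection{Proof of Theorem \ref{DOS}}

We compute $\chi(\cO_{X^\sharp})$ in two ways: directly, and through the sheaves $\cG_i$. We begin by counting the pinch points, in characteristic zero.

\begin{lem}\label{porteous}
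A general $\varphi$ satisfies {\rm (P2)}, and the number of pinch points is
\[
\delta=K_X^2+4K_X\cdot H+6H^2-\chi(X\setminus\{o\})-\gamma+m-e .
\]
\end{lem}

\begin{proof}
The embedded tangent planes of $X$ and their limits define a morphism from $Y$ to a Grassmannian. It corresponds to a bundle $\mathcal{P}$ of rank three, generated by the linear forms, which is an extension of $\cO_Y(H)$ by $\cQ(H)$. Away from $E$, the ramification scheme is the locus where the four linear forms defining $\varphi$ do not generate $\mathcal{P}$. This is the preimage of a general Schubert variety of codimension two. By Kleiman's transversality theorem it is finite, reduced and disjoint from $E$. Porteous' formula gives
\[
\delta=c_1(\mathcal{P})^2-c_2(\mathcal{P})=c_1(\cQ)^2-c_2(\cQ)+4c_1(\cQ)\cdot H+6H^2 .
\]
Numerically $c_1(\cQ)=\pi^*K_X-J$. Hence $c_1(\cQ)^2=K_X^2-\gamma$ and $c_1(\cQ)\cdot H=K_X\cdot H$. The number $c_2(\cQ)$ is the degree of the Chern--Mather class of $X$. By MacPherson's theorem \cite{ma} it equals $\chi(X\setminus\{o\})+\mathrm{Eu}_X(o)$. The local Euler obstruction $\mathrm{Eu}_X(o)$ is the alternating sum of the polar multiplicities \cite{lt}, which here is $e-m$.
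\end{proof}

The next three lemmas take place in characteristic $p$.

\begin{lem}\label{frob}
$\chi(\cO_{X^\sharp})=\bigl(\chi(\cO_X)+K_X\cdot H+\frac{13}{6}H^2\bigr)p^3+O(p^2)$.
\end{lem}

\begin{proof}
The direct image of $\cO_{X^\sharp}$ on $\PP^3$ is $F^*\varphi_*\cO_X$. Since $j^3=\binom{j+2}3+4\binom{j+1}3+\binom j3$ and $F^*\cO(j)=\cO(pj)$, the formula
\[
\chi(F^*\mathcal{F})=\frac{p^3}{6}\bigl(\chi(\mathcal{F}(-1))+4\chi(\mathcal{F}(-2))+\chi(\mathcal{F}(-3))\bigr)+O(p^2)
\]
holds for $\mathcal{F}=\cO(j)$, $0\le j\le3$. In the Grothendieck group, $\varphi_*\cO_X$ is a combination of these four sheaves. The coefficients are determined by the Hilbert polynomial, so they do not depend on $p$. As $F^*$ is exact, the formula holds for $\varphi_*\cO_X$. Now substitute $\chi(\cO_X(aH))=\chi(\cO_X)+(a^2H^2-aK_X\cdot H)/2$.
\end{proof}

\begin{lem}\label{weil}
For $0\le i<p$, one has $\chi(\cO_X(-iD))=i^2D^2/2+O(p)$.
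\end{lem}

\begin{proof}
Let $L=\lfloor\pi^*(-iD)\rfloor$. Then $\pi_*\cO_Y(L)=\cO_X(-iD)$, and $\pi^*(-iD)-L$ is an exceptional cycle with coefficients in $[0,1)$. By Riemann--Roch, $\chi(\cO_Y(L))=i^2D^2/2+O(p)$. It remains to bound the length of $R^1\pi_*\cO_Y(L)$.

The numbers $L\cdot E_j$ are bounded. So there is an effective exceptional cycle $W$, independent of $i$ and $p$, with $(L-W-K_Y)\cdot E_j>0$ for all $j$. The vanishing theorem for birational morphisms of surfaces holds in every characteristic \cite[Th. 10.4]{ko}, and it gives $R^1\pi_*\cO_Y(L-W)=0$. Thus $R^1\pi_*\cO_Y(L)=H^1(\cO_W(L))$. This has bounded dimension, because $\cO_W(L)$ has a filtration of fixed length whose quotients are line bundles of bounded degree on the curves $E_j$.
\end{proof}

\begin{lem}\label{pinch}
At each pinch point, the colengths of the sheaves $\cG_i$ in $\cO_X(-iD)$, $0\le i<p$, add up to $(p^3-p)/12$.
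\end{lem}

\begin{proof}
The sum depends only on the formal germ of $\varphi$, so we first recall Whitney's normal form. The ramification scheme is reduced, so $d\varphi$ has rank one. We may then write $\varphi=(u,a,b)$, where $a,b\in(u,v)^2$ and $(a_v,b_v)=(u,v)$. After a linear change, $a_{vv}(0)\ne0$. The Morse lemma with a parameter, followed by a change of coordinates $(x,y,z)$ in the target, gives $a=v^2$ and $b=v\,\eta(u,v^2)$. Here $\eta(0)=0$ and $\eta_u(0)\neq0$. Replacing $x$ by $\eta(x,y)$ and $u$ by $\eta(u,v^2)$, we obtain $\varphi=(u,v^2,uv)$.

Give $u,v,x,y,z$ the degrees $1,1,1,2,2$. The ring of $X^\sharp$ is the direct sum of the pieces $x^\alpha y^\beta z^\lambda\otimes k[u,v]$ with $0\le\alpha,\beta,\lambda<p$, where degrees in the second factor are multiplied by $p$. So the sum of the Hilbert series of the $\cG_i$ is
\[
S_1(t)=\frac{(1-t^{2p})^2}{(1-t^p)(1-t)(1-t^2)^2}.
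\]
The conormal module is generated by $dx\wedge dy\wedge dz/(du\wedge dv)$, of degree $3$. So the sum of the Hilbert series of its powers of exponent less than $p$ is
\[
S_2(t)=\frac{1-t^{3p}}{(1-t^3)(1-t)^2}.
\]
The number we want is the value of $S_2-S_1$ at $t=1$. Put $t=\exp(-h)$ and use $1-t^j=jh\,t^{j/2}(1+j^2h^2/24+\cdots)$. This gives
\begin{align*}
S_1&=p\,h^{-2}\,t^{(3p-5)/2}\bigl(1+(7p^2-9)h^2/24+\cdots\bigr),\\
S_2&=p\,h^{-2}\,t^{(3p-5)/2}\bigl(1+(9p^2-11)h^2/24+\cdots\bigr).
\end{align*}
The difference tends to $p(2p^2-2)/24$ as $h\to0$.
\end{proof}

By Lemmas \ref{weil} and \ref{pinch},
\[
\chi(\cO_{X^\sharp})=\sum_{i=0}^{p-1}\chi(\cG_i)=\Bigl(\frac{D^2}{6}-\frac{\delta}{12}\Bigr)p^3-\kappa_p+O(p^2).
\]
Comparing with Lemma \ref{frob}, we get $12\kappa_p=\Lambda p^3+O(p^2)$, where
\begin{align*}
\Lambda&=2D^2-\delta-12\chi(\cO_X)-12K_X\cdot H-26H^2\\
&=K_X^2+\chi(X\setminus\{o\})+\gamma-m+e-12\chi(\cO_X).
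\end{align*}
The second line uses Lemma \ref{porteous} and is computed over $\mathbb{C}$. There, $\chi(\cO_X)=\chi(\cO_Y)+p_g$, and Noether's formula reads
\[
12\chi(\cO_Y)=K_X^2+K^2+\chi(X\setminus\{o\})+\chi(E).
\]
Therefore $\Lambda=\gamma-m+e-12p_g-K^2-\chi(E)=\mu_P-\mu_L$. $\Box$

\subsection{Proof of Theorem \ref{TRES}}

Let $Y_0$ be the minimal resolution, and let $K_0$ be the pull-back to $Y$ of its numerical canonical cycle. Then $K_0\cdot E_j\ge0$ for all $j$. Since $Y\to Y_0$ is a sequence of point blow-ups,
\begin{equation}\label{inv}
K^2+\chi(E)=K_0^2+\chi(E_0).
\end{equation}
We use Zariski's theory of complete ideals \cite[App. 5]{zs} to compare $K_0$ with $J$.

\begin{lem}\label{zariski}
$K_0+J\ge Z$.
\end{lem}

\begin{proof}
The forms $da\wedge db$ with $a,b\in\fm$ generate a subsheaf $\mathfrak{r}\,\omega_{Y_0}$ of $\omega_{Y_0}$ near $E_0$, where $\mathfrak{r}$ is an ideal. On $Y$ they generate $\det\cQ$. Hence $\mathfrak{r}\cO_Y$ is the ideal of an exceptional cycle, and intersecting with the $E_j$ shows that this cycle is $K_0+J$. So we must prove that $\mathfrak{r}$ lies in the integral closure of $\fb=\fm\cO_{Y_0}$.

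At a point of $E_0$, write $\fb=h\fb'$ with $\fb'$ of finite colength. The function $h$ is not a unit. It is enough to check that $w(\mathfrak{r})\ge w(\fb)$ for two kinds of valuations $w$: the orders along the components of $h=0$, and the valuations of the simple complete ideals $\wp$ which are factors of the integral closure of $\fb'$.

Let $A(w)$ be the log discrepancy of $w$ over $Y_0$. The form $(da/a)\wedge(db/b)$ has at most a simple pole along any divisor, so
\[
w(\mathfrak{r})+A(w)\ge2w(\fb).
\]
It therefore suffices to show that $A(w)\le w(\fb)$. For the first kind, $A(w)=1$ and this is clear. For the second, let $(r_i)$ be the point basis of $\wp$. Then $A(w)=1+\sum r_i$ and $w(\wp)=\sum r_i^2$. Hence $w(\fb)\ge w(h)+w(\wp)\ge A(w)$.
\end{proof}

The cycle $K_0-J$ has non-negative intersection with every $E_j$, because $\cQ$ is globally generated near $E$. By Lemma \ref{zariski},
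\[
K_0^2+\gamma=(K_0+J)\cdot(K_0-J)\ge Z\cdot K_0+m\ge E_0\cdot K_{Y_0}+m .
\]
For the reduced curve $E_0$, the difference $\chi(E_0)-2\chi(\cO_{E_0})$ is the sum of the Milnor numbers of its singular points. So, by adjunction,
\[
\chi(E_0)\ge-E_0^2-E_0\cdot K_{Y_0}.
\]
Adding the last two inequalities and using (\ref{inv}) proves the theorem. $\Box$

\subsection{Proof of Theorem \ref{CUATRO}}

We may take $X$ affine and smooth away from $o$. Choose a log resolution $\pi:Y\to X$ of $\fa$, an isomorphism away from $o$, on which $\cN$ generates an invertible subsheaf of $\omega_Y$. Let $a_j$ be the order of $\fa$ along the exceptional prime divisor $E_j$. Then $\cJ=\cJ(\fa^c)$ consists of the forms in $\omega$ which have order at least $\lfloor ca_j\rfloor$ along every $E_j$. A general linear projection $z=(z_1,\dots,z_n):X\to\mathbb{A}^n$ is finite, and $dz=dz_1\wedge\dots\wedge dz_n$ generates $\cN\cO_Y$ at the generic point of every $E_j$.

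Reduce these data modulo large primes $p$, keeping the properties just listed and the dimension of $\omega/\cJ$. Apply the generic freeness lemma \cite[Lem. 8.1]{hr} to the finitely generated algebras $\bigoplus_{j,l}\fa^j\cN^l\subseteq\bigoplus_{j,l}\omega^l$. It shows that, after one localization of the base, none of the dimensions of the quotients $\omega^l/\fa^j\cN^l$ increases under reduction. For large $p$, the map $z$ is separable.

Let $A=k[z_1,\dots,z_n]$. The Frobenius pull-back of the $A$-module $\omega$ is $F^*\omega=\bigoplus_b z^b\otimes\omega$, where $b$ runs over $\{0,\dots,p-1\}^n$. Consider the $A$-linear map
\[
\Phi:F^*\omega\longrightarrow\omega^p,\qquad \sum_b z^b\otimes\eta_b\longmapsto\sum_b z^b\eta_b^{\,p}.
\]
We claim that $\Phi^{-1}(\fa^{\lceil cp\rceil}\cN^p)\subseteq F^*\cJ$.

Let $u=\sum z^b\otimes\eta_b$ lie in this preimage. Write $\eta_b=h_b\,dz$, and consider the rational $n$-form
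\[
\xi=\Phi(u)/(dz)^{p-1}=\sum_b z^bh_b^p\,dz .
\]
At the generic point of $E_j$, it is $dz$ times a function of order at least $cpa_j$, and $dz$ is regular. If $\mathcal{C}$ is the Cartier operator, then
\[
\eta_b=\mathcal{C}\bigl(z_1^{p-1-b_1}\cdots z_n^{p-1-b_n}\,\xi\bigr).
\]
The operator $\mathcal{C}$ preserves regular forms and satisfies $\mathcal{C}(g^p\xi)=g\,\mathcal{C}(\xi)$. So $\eta_b$ has order at least $\lfloor ca_j\rfloor$ along $E_j$, which proves the claim.

By the claim, $F^*(\omega/\cJ)$ is a subquotient of $\omega^p/\fa^{\lceil cp\rceil}\cN^p$. Its dimension is $p^n\dim\omega/\cJ$. Divide by $p^n$ and let $p\to\infty$. $\Box$

\subsection{Proof of Theorem \ref{UNO}}

Since $\kappa_p\ge0$, Theorem \ref{DOS} gives $\mu_L\le\mu_P$. Together with Theorem \ref{TRES}, this yields
\[
12p_g\le\mu_P+1+\gamma-m+E_0^2=2\mu_P-e+2+E_0^2 .
\]
As $e\ge2$ and $E_0^2<0$, part (b) follows.

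Suppose that $(X,o)$ is a hypersurface. By (P3), near $o$ the surface $X$ is given by one equation $f=0$ in $\PP^3$, and $X^\sharp$ by $f^p=0$. Then $\cI_i=(f^i)$, and each $\cG_i$ is invertible at $o$. Hence $\kappa_p=0$ and $\mu_L=\mu_P$, which is Laufer's formula.

From now on, the embedding dimension is at least four. By Theorem \ref{DOS}, it remains to show that $\kappa_p/p^3$ is bounded below by a positive constant.

We work in characteristic $p>d$. Let $\cO$ be the completed local ring of $X$ at $o$. Choose general affine coordinates $x,y,z$ centered at $\varphi(o)$. Put $A=k[[x,y]]$, with maximal ideal $\fm_A$, and $R=A[[z]]$. The image of $\varphi$ is defined in $R$ by a Weierstrass polynomial $f\in A[z]$ of degree $s\le d$. By (P1), $\cO$ is the normalization of $R/(f)$. It is Cohen--Macaulay, so it is a free $A$-module of rank $s$. Therefore $\fm^s\subseteq\fm_A\cO$, and
\begin{equation}\label{q}
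\fm^p\subseteq\fm_A^q\cO,\qquad\text{where } q=\lfloor p/d\rfloor .
\end{equation}
The discriminant of $f$ is non-zero. By B\'ezout's theorem, applied to the surface, its polar with respect to $z$ and a general plane through $\varphi(o)$, the order of the discriminant is at most $c_0=d(d-1)$.

The completed local ring of $X^\sharp$ is $\cO^\sharp=R\otimes_{F,R}\cO$, and $\iota^*(r\otimes a)=ra^p$. The derivation $\partial=\partial/\partial z$ acts on $\cO^\sharp$ through the first factor. For $u\in\cI_i$ we have $\iota^*(\partial^bu)=0$ when $b<i$, as one checks on $U$. We set
\[
\theta_i(u)=\iota^*(\partial^iu)/i!\in\cO .
\]
Let $\Gamma$ be the ramification divisor of $A\subseteq\cO$. On $U$, the map induced by $\theta_i$ on $\cG_i$ is the $i$-th power of the contraction of the conormal bundle with $\partial$, and that contraction has zero divisor $\Gamma$. So $\theta_i$ identifies the completion of $\cO_X(-iD)$ at $o$ with the divisorial ideal $\mathfrak{g}_i=\cO(-i\Gamma)$. Hence
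\begin{equation}\label{kappa}
\kappa_p=\sum_{i=0}^{p-1}\dim_k\mathfrak{g}_i/\theta_i(\cI_i).
\end{equation}

\begin{lem}\label{hermite}
If $N=q-2c_0i$ is positive, then $\theta_i(\cI_i)\subseteq f_z^i\cO+\fm_A^N\cO$.
\end{lem}

\begin{proof}
We may assume that $i>0$. Let $u\in\cI_i$. Since $\cO=k+\fm$, we can write $u=r\otimes1+u'$, where $r\in R$ and $u'\in R\otimes\fm$. For every $b$ we have $\iota^*(\partial^bu')\in\fm^p$. By (\ref{q}), the image of $\partial^br$ in $\cO$ lies in $\fm_A^q\cO$ for all $b<i$.

By Weierstrass division, $r=f^ir_1+\rho$, where $\rho\in A[z]$ has degree less than $si$. For $b<i$, the elements $\partial^b\rho$ and $\partial^br$ have the same image in $\cO$.

Extend the order valuation of $A$ to a valuation $w$ of a splitting field of $f$, and let $\zeta_1,\dots,\zeta_s$ be the roots of $f$. Elements integral over $A$ have non-negative value. So the Taylor coefficients of $\rho$ at $\zeta_j$ of index less than $i$ have value at least $q$. Put $f_j=\prod_{l\ne j}(z-\zeta_l)$. Hermite's interpolation formula gives
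\[
\rho=\sum_{j=1}^s f_j^i\,T_j,
\]
where $T_j$ is the Taylor polynomial of degree less than $i$ of $\rho/f_j^i$ at $\zeta_j$.

The bound on the discriminant gives $\sum_{l\ne j}w(\zeta_j-\zeta_l)\le c_0$, and each term is non-negative. Thus the Taylor coefficient of index $b$ of $f_j^{-i}$ at $\zeta_j$ has value at least $-c_0i-c_0b$. It follows that all the coefficients of $T_j$, and hence those of $\rho$, have value at least $N$. That is, $\rho\in\fm_A^NA[z]$. Finally, in $\cO$ we have
\[
\theta_i(u)=f_z^ir_1+\partial^i\rho/i!+\iota^*(\partial^iu')/i!,
\]
and the last two terms lie in $\fm_A^N\cO$.
\end{proof}

\begin{lem}\label{count}
If $i$ and $N=q-2c_0i$ are positive, then $\dim_k\mathfrak{g}_i/\theta_i(\cI_i)\ge iN-c_0^2i^2$.
\end{lem}

\begin{proof}
The ring $R/(f)$ has embedding dimension at most three, so it differs from its normalization $\cO$. As it is Cohen--Macaulay, it fails to be normal in codimension one. Hence the conductor defines a non-zero effective divisor $\Delta$ on $\operatorname{Spec}\cO$. Dedekind's formula for the different gives $\operatorname{div}(f_z)=\Gamma+\Delta$.

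Let $m_1$ and $m_2$ be the multiplicities of the one-dimensional $A$-modules $\cO/\mathfrak{g}_1$ and $\cO/f_z\cO$. Then $m_1<m_2$ because $\Delta\neq0$. Also $m_2\le c_0$, since $m_2$ is the order of the discriminant. We have $f_z^i\in\mathfrak{g}_i$, so Lemma \ref{hermite} gives
\begin{equation}\label{dif}
\dim_k\frac{\mathfrak{g}_i}{\theta_i(\cI_i)}\ge\dim_k\frac{\cO}{f_z^i\cO+\fm_A^N\cO}-\dim_k\frac{\cO}{\mathfrak{g}_i+\fm_A^N\cO}.
\end{equation}

The module $\cO/\mathfrak{g}_i$ is Cohen--Macaulay of multiplicity $im_1$. Its quotient by the $N$-th power of a general linear form in $x,y$ has length $im_1N$. So the last term of (\ref{dif}) is at most $im_1N$.

Next consider the associated graded module of $\cO/f_z^i\cO$ with respect to $\fm_A$. It is a $k[x,y]$-module generated in degree zero, of multiplicity $im_2$. Passing to an initial module, it has the Hilbert function of a direct sum $\bigoplus_l k[x,y]/I_l$ with non-zero monomial ideals $I_l$. Let $b_l$ be the degree of the greatest common divisor of $I_l$. Then $\sum b_l=im_2$, and the $l$-th summand has dimension at least $b_l$ in every degree $j\ge b_l$. So the first term on the right of (\ref{dif}) is at least $im_2(N-im_2)$.

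Hence the right side of (\ref{dif}) is at least $i(m_2-m_1)N-i^2m_2^2\ge iN-c_0^2i^2$.
\end{proof}

For $1\le i\le q/(6c_0^2)$, Lemma \ref{count} gives
\[
\dim_k\mathfrak{g}_i/\theta_i(\cI_i)\ge i(q-3c_0^2i)\ge iq/2 .
\]
Summing over these $i$ in (\ref{kappa}), we obtain
\[
\kappa_p\ge\frac{p^3}{144\,c_0^4\,d^3}+O(p^2).
\]
The numbers $c_0$ and $d$ do not depend on $p$. So $\mu_L<\mu_P$ by Theorem \ref{DOS}, and Theorem \ref{UNO} is proved. $\Box$

\begin{thebibliography}{99}
\footnotesize
\bibitem{aadg} M. Alberich-Carrami\~nana, J. \`Alvarez Montaner, F. Dachs-Cadefau, V. Gonz\'alez-Alonso, Poincar\'e series of multiplier ideals in two-dimensional local rings with rational singularities, {\em Adv. Math.} {\bf 304} (2017).
\bibitem{an} J. \`Alvarez Montaner, L. N\'u\~nez-Betancourt, Poincar\'e series of multiplier and test ideals, {\em Rev. Mat. Iberoam.} {\bf 38} (2022).
\bibitem{ar} M. Artin, Algebraic approximation of structures over complete local rings, {\em Inst. Hautes \'Etudes Sci. Publ. Math.} {\bf 36} (1969).
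\bibitem{du} A. Durfee, The signature of smoothings of complex surface singularities, {\em Math. Ann.} {\bf 232} (1978).
\bibitem{en} M. Enokizono, Durfee-type inequality for complete intersection surface singularities, arXiv:1805.04999.
\bibitem{gm} C. Galindo, F. Monserrat, The Poincar\'e series of multiplier ideals of a simple complete ideal in a local ring of a smooth surface, {\em Adv. Math.} {\bf 225} (2010).
\bibitem{hr} M. Hochster, J. Roberts, Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay, {\em Adv. Math.} {\bf 13} (1974).
\bibitem{ja} T. J\"arvilehto, Jumping numbers of a simple complete ideal in a two-dimensional regular local ring, {\em Mem. Amer. Math. Soc.} {\bf 214} (2011).
\bibitem{kn1} D. Kerner, A. N\'emethi, A counterexample to Durfee conjecture, arXiv:1109.4869.
\bibitem{kn2} D. Kerner, A. N\'emethi, The `corrected Durfee's inequality' for homogeneous complete intersections, arXiv:1111.1411.
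\bibitem{ko} J. Koll\'ar, ``Singularities of the minimal model program'', Cambridge University Press (2013).
\bibitem{lau} H. Laufer, On $\mu$ for surface singularities, {\em Proc. Sympos. Pure Math.} {\bf 30}, Part 1 (1977).
\bibitem{lt} L\^e D.T., B. Teissier, Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres, {\em Ann. of Math.} {\bf 114} (1981).
\bibitem{lyz} Z. Liu, S.S.-T. Yau, M. Zhang, The generalized Yau geometric conjecture in higher dimensions, arXiv:2612.21717.
\bibitem{ma} R. MacPherson, Chern classes for singular algebraic varieties, {\em Ann. of Math.} {\bf 100} (1974).
\bibitem{np} W. Neumann, A. Pichon, Lipschitz geometry of complex surfaces: analytic invariants and equisingularity, arXiv:1211.4897.
\bibitem{pa} S. Pande, Multiplicities of jumping numbers, {\em Algebra Number Theory} {\bf 17} (2023).
\bibitem{pi} R. Piene, A proof of Noether's formula for the arithmetic genus of an algebraic surface, {\em Compositio Math.} {\bf 38} (1979).
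\bibitem{pr} R. Pink, D. R\"ossler, On the Adams--Riemann--Roch theorem in positive characteristic, {\em Math. Z.} {\bf 270} (2012).
\bibitem{st} J.H.M. Steenbrink, Mixed Hodge structures associated with isolated singularities, {\em Proc. Sympos. Pure Math.} {\bf 40}, Part 2 (1983).
\bibitem{te} B. Teissier, Cycles \'evanescents, sections planes et conditions de Whitney, {\em Ast\'erisque} {\bf 7--8} (1973).
\bibitem{wa} J. Wahl, Smoothings of normal surface singularities, {\em Topology} {\bf 20} (1981).
\bibitem{zs} O. Zariski, P. Samuel, ``Commutative algebra. Vol. II'', Van Nostrand (1960).
\end{thebibliography}
\end{document}
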